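# Lifshitz tail of an optical speckle potential at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy integrated density of states of a one-dimensional repulsive speckle potential for all values of the disorder parameter $s$. At fixed $s$ we prove that the tail is given by the instanton exponential times a new factor $\exp[-(1+o(1))\ln^3(I_0/E)/12\pi^2]$, where $I_0$ is the mean intensity. This factor does not depend on $s$ and excludes a power-law prefactor. At large $s$ the tail is preceded by an infinite sequence of power laws, whose amplitudes and crossover functions we obtain exactly. Between these regimes the leading exponent is given in closed form by elliptic integrals. Together the three results cover every way of taking the limit $E/I_0\to0$.

## I. INTRODUCTION

Laser speckle is the standard source of disorder in experiments with ultracold atoms. Its statistics are known [1], and its strength can be tuned over a wide range. It has been used to observe Anderson localization in one dimension (1D) [2] and the Anderson transition in three dimensions [3]. For *blue detuning* the potential is repulsive, and the lowest states occupy rare dark regions of the pattern. These states form the Lifshitz tail of the density of states (DOS), which is the part of the spectrum that a dilute Bose gas fills first [4].

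Falco, Fedorenko, Giacomelli, and Modugno [5] showed that the 1D problem depends on one parameter, $s=2m\xi^2I_0/\hbar^2$, where $\xi$ is the correlation length. They proposed the form

$$
\nu(E)\sim\exp\left[-c_0\sqrt{I_0/E}\;\mathcal F\big(s,\ln(I_0/E)\big)\right]. \tag{1}
$$

A heuristic argument gave $\mathcal F(s,T)=s^{-1/2}T$ at small $s$, and a fit gave $s^{-1/4}T$ for $100\le s\le2000$. The constant $c_0$ was fitted, and the general function $\mathcal F$ was left open. Logarithmic corrections of this kind were known for uncorrelated disorder [6].

Falco and Fedorenko [7] later replaced the field correlator by a regularized delta function and applied the replica method. They obtained an instanton action $S(E)$ and a prefactor proportional to $E^{-3/2}\ln(I_0/E)$. At large $s$, smooth quantum corrections were computed in [8], and Prat, Cherroret, and Delande [9] treated energies of order $I_0/\sqrt s$ by approximating the wells as harmonic oscillators. None of these works bounds the error in the tail. The range $I_0/s\lesssim E\ll I_0/\sqrt s$, which separates the domains of [7] and [9], has to our knowledge not been analyzed.

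Here we treat the band-limited speckle of [5] without approximations and prove three results for the integrated DOS $N(E)$. First, at any fixed $s$,

$$
\ln N(E)=-S(E)-\frac{1+o(1)}{12\pi^2}\,\ln^3\frac{I_0}{E},\qquad E\to0 . \tag{2}
$$

Since $S$ grows as $E^{-1/2}\ln(I_0/E)$, this establishes the action of [7] to all orders in $1/\ln(I_0/E)$. It also shows that the true tail is smaller than the prediction of [7] by more than any power of $E$. Second, we find the function $\mathcal F$ in closed form. Third, for $s\to\infty$ we show that $N$ passes through the power laws $E^{3/2},E^{7/2},E^{13/2},\dots$, and we determine their amplitudes.

Sections II and III contain the model and the statistical tools. Fixed and small $s$ are considered in Sec. IV, and large $s$ in Sec. V. Section VI is a summary. Three technical estimates are derived in the Appendix.

## II. THE SPECKLE POTENTIAL

The field $\mathcal E(x)$ is a circular complex Gaussian process, and the aperture width is $D=0.88/\xi$. In units where $\hbar^2/2m=D=1$,

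$$
H=-\partial_x^2+V,\qquad V=|\mathcal E|^2,\qquad
\langle\mathcal E^*(x)\mathcal E(y)\rangle=gK(x-y),\qquad K(x)=\frac{\sin\pi x}{\pi x}. \tag{3}
$$

Here $g=s/0.88^2$ is the mean intensity. The operator $K$ projects onto wave numbers $|p|<\pi$. We use the variables

$$
L=\frac{\pi}{\sqrt E},\qquad T=\ln\frac gE=\ln\frac{I_0}{E},\qquad \Lambda=\ln\frac{N_0(E)}{N(E)}, \tag{4}
$$

where $N_0=1/L$ is the free integrated DOS. Thus $L$ is the width of a box with ground-state energy $E$.

The potential is ergodic, so three standard facts apply [10]:

1. $N(E)$ is the density of zeros of a real solution of $H\psi=E\psi$.
2. $N(E)$ is at least the probability that a given interval has a Dirichlet level not exceeding $E$, divided by the length of the interval.
3. $Z(t)=\int e^{-tE}dN(E)$ is the averaged diagonal of $e^{-tH}$.

The symbols $c,C$ denote positive constants that may change from line to line. They depend on $g$ only when $g$ is held fixed. We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $c\le A/B\le C$. Also $y_+=\max(y,0)$ and $\ln^+y=(\ln y)_+$.

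## III. STATISTICAL ANALYSIS OF DARK REGIONS

### A. Probability of a dark region

For an integrable weight $\rho\ge0$, Gaussian integration gives

$$
\big\langle e^{-\int\rho V}\big\rangle=e^{-\Psi[g\rho]},\qquad \Psi[\rho]=\ln\det(1+K\rho K). \tag{5}
$$

Thus $X=\int\rho V$ is a sum of independent exponential variables, and $F(\theta)=\Psi[\theta g\rho]$ is increasing and concave. For $a>0$ let $J=\max_{\theta\ge0}[F(\theta)-\theta a]$, attained at $\theta_*$. Then

$$
\frac{c\,e^{-J}}{1+\theta_*a}\le\operatorname{Prob}(X\le a)\le e^{-J}. \tag{6}
$$

To see this, write the probability as $e^{-J}\langle e^{\theta_*(X-a)};X\le a\rangle_*$, where the star denotes the average reweighted by $e^{-\theta_*X}$. The upper bound follows at once.

After reweighting, $X$ is still a sum of independent exponentials. Its density is therefore log-concave, and its standard deviation $\sigma$ does not exceed its mean. The mean equals $a$ if $\theta_*>0$ and is at most $a$ otherwise. A log-concave density is at least $c/\sigma$ within a distance $c\sigma$ of its mean [11]. This gives the lower bound.

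### B. Bounds on the determinant

Put $f=\ln(1+\rho)$ and

$$
Q[f]=\frac1{8\pi^2}\iint\left(\frac{f(x)-f(y)}{x-y}\right)^2dx\,dy. \tag{7}
$$

If $f$ is Lipschitz and has compact support, then

$$
\Psi[\rho]\le\int f+Q[f]. \tag{8}
$$

If $f$ is continuous, $\zeta$ is Lipschitz with $|\zeta'|\le\epsilon<1$, and both have compact support, then

$$
\Psi[\rho]\ge\int f\big(x+\zeta(x)\big)\,dx-\frac{4\pi^2Q[\zeta]+\frac12\int\zeta'^2}{(1-\epsilon)^2}. \tag{9}
$$

In particular, $\Psi[\rho]\ge\int f$.

To prove these bounds, replace $K$ by the kernel $K_n=\sin\pi x/[n\sin(\pi x/n)]$ on a ring of odd length $n$. It converges to $K$ uniformly on bounded sets, so the determinants converge. On the ring, the determinant is the average of $\exp\sum_if(x_i)$ over $n$ points with weight $\prod_{i\ne j}|\sin[\pi(x_i-x_j)/n]|$. This is the circular unitary ensemble, with density $1$ and pair density $1-K_n^2\le1$.

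The strong Szegő theorem in its inequality form [12] bounds the logarithm of this average by $nf_0+\sum_{j\ge1}j|f_j|^2$, where $f_j$ are the Fourier coefficients of $f$ on the ring. The limit $n\to\infty$ is Eq. (8).

For Eq. (9) we use Johansson's change of variables [12], $x_i\to x_i+\zeta(x_i)$. It adds to the exponent

$$
\sum_i\ln[1+\zeta'(x_i)]+\sum_{i\ne j}\ln\frac{\sin(\alpha_{ij}+\beta_{ij})}{\sin\alpha_{ij}},
$$

where $\alpha_{ij}=\pi(x_i-x_j)/n$ is taken in $[-\pi/2,\pi/2]$ and $\beta_{ij}=\pi[\zeta(x_i)-\zeta(x_j)]/n$. Now apply Jensen's inequality. The terms linear in $\zeta$ average to zero by translation invariance. Since $|\beta|\le\epsilon|\alpha|$, the two Taylor remainders are at least $-\zeta'^2/[2(1-\epsilon)^2]$ and $-\beta^2/[2(1-\epsilon)^2\sin^2\alpha]$. Bounding the pair density by $1$ and letting $n\to\infty$ gives Eq. (9).

### C. Path-integral representation

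Let $b_\tau$, $0\le\tau\le t$, be a Brownian bridge with generator $\partial_x^2$, and let $\ell(x)$ be its occupation density. We denote path averages by $\mathbb E$. The Feynman–Kac formula and Eq. (5) give

$$
Z(t)=(4\pi t)^{-1/2}\;\mathbb E\,e^{-\Psi[g\ell]}. \tag{10}
$$

Define $x_\tau$ by $\int_{-\infty}^{x_\tau}\ell=\tau$, and put $w_\tau=\ell(x_\tau)$, so that $dx_\tau=d\tau/w_\tau$. By Vervaat's theorem [13], $\ell$ is distributed, up to a translation, as the occupation density of a Brownian excursion. Jeulin's identity [14] then states that $w$ is itself a Brownian excursion, with the same duration and generator. In terms of $w$,

$$
\Psi[g\ell]\ge\int\ln(1+g\ell)\,dx=\int_0^tU(w_\tau)\,d\tau,\qquad U(u)=\frac{\ln(1+gu)}{u}. \tag{11}
$$

The function $U(u)=\int_0^g d\sigma/(1+\sigma u)$ is decreasing and convex, with $U(0)=g$. The right-hand side of Eq. (11) would be exact for uncorrelated gamma noise, which belongs to the class of potentials studied in [15].

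## IV. DOS: FIXED AND SMALL $s$

### A. Lifshitz tail

For $0<E<g$ define $u_E$ by $U(u_E)=E$, and set

$$
S(E)=2\int_0^{u_E}\sqrt{U(u)-E}\;du,\qquad t=-S'(E)=\int_0^{u_E}\frac{du}{\sqrt{U(u)-E}}. \tag{12}
$$

This is the action of [7], with the regularization length used there fixed at $1/D$. We prove three statements.

For all $0<E<g$,

$$
N(E)\le\frac{1+2gt}{\sqrt{\pi t}}\;e^{-S(E)}. \tag{13}
$$

For $T\ge1$ and $L\ge CT^3$, uniformly in $g$,

$$
-C(T+\ln L)\le\Lambda-S\le\frac{T^3}{12\pi^2}+C\,(T^2\ln2T+\ln L). \tag{14}
$$

For fixed $g$ and $E\to0$,

$$
\boxed{\;\Lambda=S(E)+\frac{T^3}{12\pi^2}+O(T^2\ln T).\;} \tag{15}
$$

Equation (14) includes the limit $s\to0$ at fixed $E/I_0\le1/e$. There $S\propto s^{-1/2}$, and the error is $O(|\ln s|)$.

The Appendix shows that $t\asymp TL^3$ for $T\ge1$, and that

$$
S=L\,[\,T+\ln T-\ln4+o(1)\,],\qquad T\to\infty. \tag{16}
$$

With $\mathcal F\simeq s^{-1/2}T$, the constant in Eq. (1) is therefore $c_0=0.88\pi$.

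### B. Upper bound

Let $u_\tau$ be the classical path that runs from $0$ to $u_E$ and back in the time $t$. It satisfies

$$
\dot u^2=4[U(u)-E],\qquad \ddot u=2U'(u),\qquad \int_0^t\left[\tfrac14\dot u^2+U(u)\right]d\tau=Et+S.
$$

The excursion $w$ is the weak limit, as $\eta\to0$, of $\eta+b$ conditioned to stay positive. A bridge of duration $\tau$ between $y,y'>0$ stays positive with probability $1-e^{-yy'/\tau}$. The conditioning event therefore has probability $\simeq\eta^2/t$.

The shift $b\to u+b$ produces the Cameron–Martin weight $\exp[-\frac14\int\dot u^2+\int U'(u)b]$. On positive paths, convexity gives $U(u+b+\eta)\ge U(u)+U'(u)(b+\eta)$. The terms linear in $b$ cancel, so the total weight is at most $e^{-Et-S+O(\eta)}$.

It remains to bound the probability that $\eta+u+b$ is positive. Fix $0<\tau_0\le t/2$ and condition on $b$ in $[\tau_0,t-\tau_0]$. On the two end segments we use $u_\tau\le2\sqrt g\,\min(\tau,t-\tau)$ and $1-e^{-y}\le y$. For any open set of paths $\mathcal A$ defined by the middle segment, the limit $\eta\to0$ gives

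$$
\mathbb E\big[e^{-\int U(w)};\,w\in\mathcal A\big]\le t\,e^{-Et-S}\;
\mathbb E\left[\Big|2\sqrt g+\frac{b_{\tau_0}}{\tau_0}\Big|\,\Big|2\sqrt g+\frac{b_{t-\tau_0}}{\tau_0}\Big|;\ u+b\in\bar{\mathcal A}\right], \tag{17}
$$

where $\bar{\mathcal A}$ is the closure of $\mathcal A$. If $\mathcal A$ contains all paths and $\tau_0=t/2$, the last average equals $4g+2/t$. Combining this with Eqs. (10) and (11) and with $N(E)\le e^{Et}Z(t)$ proves Eq. (13). The left inequality in Eq. (14) follows from $t\asymp TL^3$.

Now fix $g$ and take $\tau_0=T^{12}$. We call a path *regular* if $|w_\tau-u_\tau|\le u_\tau/2$ throughout $[\tau_0,t-\tau_0]$. Part 3 of the Appendix shows that every regular path obeys

$$
\Psi[g\ell]\ge\int_0^tU(w_\tau)\,d\tau+\frac{T^3}{12\pi^2}-CT^2\ln T. \tag{18}
$$

For the other paths we use Eqs. (11) and (17). By Eq. (A3), the event on the right of Eq. (17) requires $|b_\tau|\ge c\min(\tau,t-\tau)^{2/3}$ somewhere in the middle segment. On a dyadic interval $[\tau,2\tau]$ this has probability at most $Ce^{-c\tau^{1/3}}$, by the reflection principle. The sum over dyadic intervals at both ends is at most $Ce^{-cT^4}$. The Cauchy–Schwarz inequality then gives

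$$
N(E)\le C\sqrt t\;e^{-S}\left[e^{-T^3/12\pi^2+CT^2\ln T}+e^{-cT^4}\right].
$$

Since $\ln t=O(T)$, this is the required lower bound on $\Lambda$ in Eq. (15).

### C. Lower bound

Assume $T\ge1$ and $L\ge CT^3$. Let $\psi$ be the even, positive, decaying solution of

$$
\psi'^2=\ln(1+g\psi^2)-E\psi^2,\qquad \psi(0)^2=u_E. \tag{19}
$$

It satisfies $\psi''=g\psi/(1+g\psi^2)-E\psi$, $\int\psi^2=t$, and $2\int\psi'^2=S$. Put $\chi=g\psi^2/(1+g\psi^2)$. Multiplying the second-order equation by $\psi$ and integrating gives

$$
a_0\equiv\int(E\psi^2-\psi'^2)=\int\chi .
$$

Let $F_0(\theta)=\int\ln(1+\theta g\psi^2)$. The last identity shows that $F_0(\theta)-\theta a_0$ is maximal at $\theta=1$. By Eq. (19) its maximum is $2\int\psi'^2=S$.

We use the trial function $(\psi-1)_+$. Its energy does not exceed $E$ when

$$
X\equiv\int\psi^2V\le a\equiv a_0-2E\int\psi .
$$

Parts 1 and 2 of the Appendix show that its support has length at most $CL^2$, that $E\int\psi\le CT$, that $\int\chi^2\ge cL$, and that

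$$
Q_*\equiv Q[\ln(1+2g\psi^2)]\le\frac{T^3}{12\pi^2}+CT^2\ln2T. \tag{20}
$$

For $\theta\le2$, the increments of $f=\ln(1+\theta g\psi^2)$ are bounded by those at $\theta=2$. Applying Eqs. (8) and (9) to $(f-\eta)_+$ and letting $\eta\to0$, we find for $F(\theta)=\Psi[\theta g\psi^2]$

$$
F_0(\theta)\le F(\theta)\le F_0(\theta)+Q_*,\qquad 0\le\theta\le2. \tag{21}
$$

Since $\ln(1+\chi)\le\chi-\chi^2/4$ for $0\le\chi\le1$, we have

$$
0<F(2)-F(1)\le\int\ln(1+\chi)+Q_*\le a_0-cL+Q_*<a.
$$

The last step uses $L\ge CT^3$. By concavity, the maximizer in Eq. (6) obeys $\theta_*\le2$. Hence $J\le S+Q_*+CT$ and $\theta_*a\le2Et\le CTL$. Equation (6) and the Dirichlet bound of Sec. II yield

$$
N(E)\ge\frac{c}{TL^3}\;e^{-S-Q_*-CT}.
$$

This completes the proof of Eqs. (14) and (15).

Equation (15) also describes the DOS averaged over a narrow window $[E-\Delta,E]$ with $\Delta=T^2E^{3/2}$. Across this window $S$ changes by at least $cT^3$, so $N(E-\Delta)\le N(E)/2$. The logarithm of the averaged DOS is therefore $\ln N(E)+O(T)$.

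## V. DOS: LARGE $s$

### A. Intermediate regime

At large $s$ one can have $T\gg1$ while $L\lesssim T$. The edges of the dark region then cost as much as its interior. We show that, in any limit with $T\to\infty$ and $\ln^+(1/L)=o(T)$,

$$
\boxed{\;\Lambda\simeq\Sigma(L,T)=\frac{LT\,\mathsf E(q)}{2q}+\frac{\pi^2L^2(1-q^2)}{8q^2},\;} \tag{22}
$$

where $q\in(0,1)$ is the solution of

$$
\frac TL=\frac{\pi\,[\mathsf K'(q)-\mathsf E'(q)]}{q}. \tag{23}
$$

Here $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $q$, and $\mathsf K',\mathsf E'$ are those of modulus $\sqrt{1-q^2}$. No other condition on $s$ is needed.

*Reduction to a dark interval.* Fix $0<\delta<1$ and put $L_\pm=(1\pm\delta)L$. For all $g$ and $E$,

$$
\frac1{1+\delta}\operatorname{Prob}\left(\int_0^{L_+}V\le\frac{c_\delta}L\right)\le\frac N{N_0}\le\frac2\delta\operatorname{Prob}\left(\int_0^{L_-}V\le\frac{C_\delta}L\right). \tag{24}
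$$

The left inequality follows from the trial function $\sin(\pi x/L_+)$, whose energy is at most $E/(1+\delta)^2+(2/L_+)\int V$.

For the right inequality, take a real solution of $H\psi=E\psi$. Between consecutive zeros, $z=\psi'/\psi$ goes from $+\infty$ to $-\infty$ and obeys $z'=V-E-z^2$. Put $z_0=\sqrt E\cot(\pi\delta/4)$. There is a subinterval on which $z$ passes from $z_0$ to $-z_0$ with $|z|\le z_0$. Since $V\ge0$, its length is at least

$$
\int_{-z_0}^{z_0}\frac{dz}{E+z^2}=(1-\delta/2)L.
$$

On any window of length $L_-$ inside it, $\int V\le2z_0+(E+z_0^2)L=C_\delta/L$. The left ends of these windows fill a length of at least $\delta L/2$ for each zero of $\psi$. The ergodic theorem gives the claim.

*The determinant of an interval.* Let $\lambda_0>\lambda_1>\dots$ be the eigenvalues of $K$ restricted to $[0,L]$. Set $\gamma(n)=0$ for $n\le L$. For $n>L$ define it by

$$
n=\frac{L\,\mathsf E(q)}q,\qquad \gamma=\frac{\pi^2n}2\int_q^1\frac{dk}{k\,\mathsf E(k)^2}=\frac{\pi L(\mathsf K'-\mathsf E')}q. \tag{25}
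$$

The last equality is checked by differentiating $(\mathsf K'-\mathsf E')/\mathsf E$ and using Legendre's relation $\mathsf{EK}'+\mathsf E'\mathsf K-\mathsf{KK}'=\pi/2$.

From $1\le\mathsf E\le\pi/2$ we get $2n\ln(2n/\pi L)\le\gamma\le\frac{\pi^2}2n\ln(n/L)$ for $n\ge L$. Also $dn/dq=-L\mathsf K/q^2$ and $d\gamma/dq=-\pi L\mathsf K'/q^2$. Hence $d\gamma/dn=\pi\mathsf K'/\mathsf K$ increases with $n$, and $\gamma$ is convex.

Bonami and Karoui proved (Theorem 1 of [16]) that, uniformly for $n\ge\max(3,L)$,

$$
-\ln\lambda_n=\gamma(n+\tfrac12)+O\big(\ln(n+2)+|\ln L|\big). \tag{26}
$$

The same formula holds for $n<n_0=\max(3,\lceil L\rceil)$, because then $\lambda_{n_0}\le\lambda_n\le1$ and $\gamma(n_0+\frac12)=O(1+|\ln L|)$.

Define $n_T$ by $\gamma(n_T)=T$, which is Eq. (23). Along the curve (25) up to this point, $\int n\,d\gamma+\int\gamma\,dn=n_TT$. Legendre's relation gives $\int n\,d\gamma-\int\gamma\,dn=\pi^2L^2(q^{-2}-1)/4$. Adding the two identities shows that

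$$
\Sigma=\int n\,d\gamma=\int_0^\infty[T-\gamma(n)]_+\,dn .
$$

Thus $\Sigma$ increases in both arguments, is homogeneous of degree two, and satisfies $\max(L,n_T/2)\le\Sigma/T\le n_T$. The bounds on $\gamma$ imply $n_T\le C(L+T)$, and also $n_T\to\infty$ in the limit considered. We claim that

$$
\sum_n\ln(1+e^T\lambda_n)\simeq\Sigma(L,T). \tag{27}
$$

Suppose first that $L\le T^2$. For $n\le2n_T$ the error in Eq. (26) is $o(T)$, so these terms sum to $\Sigma+o(n_TT)$. For larger $n$, convexity gives $\gamma(n)\ge Tn/n_T$, and their sum tends to zero.

Suppose next that $L>T^2$. Then $q\to1$ and $\Sigma\simeq LT$. We enclose the step $\ln(1+e^T)\,1_{[0,L]}$ between two trapezoids with ramps of width $\epsilon L$. For these $Q\le C_\epsilon T^2=o(LT)$, so Eqs. (8) and (9) give Eq. (27) as $\epsilon\to0$.

*Conclusion.* On the right of Eq. (24), use Eq. (6) with $\theta=1/E$, so that $\theta g=e^T$. Since $\theta a=O(L)=o(\Sigma)$, we obtain $\Lambda\ge[(1-\delta)^2-o(1)]\,\Sigma$.

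On the left, consider $\theta_1=e^{\delta T}/E$. Here $F(\theta_1)\simeq(1+\delta)^2\Sigma\le CT(L+T)$, which is eventually smaller than $\theta_1a\asymp Le^{\delta T}$. By concavity $\theta_*<\theta_1$, so both $J$ and $\theta_*a$ are at most $F(\theta_1)$. Hence $\Lambda\le[(1+\delta)^2+o(1)]\,\Sigma$. Letting $\delta\to0$ proves Eq. (22).

### B. Semiclassical regime

For $L\ll1$ the field is close to a polynomial across the wave function. As $E$ decreases, more and more of its Taylor coefficients must be unusually small. Each new constraint changes the power law of $N$.

Fix an integer $n\ge1$ and consider any limit in which

$$
g/E^n\to\infty,\qquad g/E^{n+1}\to\omega\in[0,\infty). \tag{28}
$$

We show that

$$
\boxed{\;N(E)\simeq\Phi_n(\omega)\,\frac{E^{\alpha}}{g^n},\qquad\alpha=\frac{n^2+n+1}2,\;} \tag{29}
$$

with $0<\Phi_n<\infty$. Inside the window $g^{1/(n+1)}\ll E\ll g^{1/n}$ the amplitude is

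$$
\Phi_n(0)=\frac{\mathbb E[1/h_n]}{\sqrt{4\pi}\,\kappa_n\,\Gamma(\alpha+1)}. \tag{30}
$$

Here $b$ is now a bridge of unit duration, and

$$
h_n=\det\left[\int_0^1b_\tau^{\,i+j}\,d\tau\right]_{i,j=0}^{n-1},\qquad
\kappa_n=\prod_{j=0}^{n-1}\frac1{2j+1}\left[\frac{(2\pi)^j\,j!}{(2j)!}\right]^2. \tag{31}
$$

The crossover between consecutive windows, $\omega>0$, is described by

$$
\Phi_n(\omega)=\frac1{\kappa_n}\int_0^\infty e^{-\sigma}\beta^{\alpha}\,\mathcal M_n(1/\beta)\,d\sigma,\qquad \beta^{n+1}=\frac{\sigma\omega\,\kappa_{n+1}}{\kappa_n}, \tag{32}
$$

where

$$
\mathcal M_n(\varepsilon)=\int_{\mathbb C^n}\frac{d^{2n}a}{\pi^n}\,
\big\langle0\big|\Theta\big(\varepsilon+\partial_x^2-|x^n+a_{n-1}x^{n-1}+\dots+a_0|^2\big)\big|0\big\rangle .
$$

*Expansion of the determinant.* Set $t=y/E$ in Eq. (10), with $y>0$ fixed. Equation (28) implies $t\to0$. The Fredholm series $e^{\Psi}=\sum_kd_k$ has the nonnegative terms

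$$
d_k=\frac{(gt)^k}{k!}\int_{[0,1]^k}\det[K(x_i-x_j)]\,d^k\tau,\qquad x_i=\sqrt t\,b_{\tau_i}.
$$

The integrand is the Gram determinant of the functions $e^{ipx_i}$ on $|p|<\pi$, with measure $dp/2\pi$. Passing to divided differences extracts the factor $\prod_{i<j}(x_i-x_j)^2$. The divided difference of order $j$ is bounded by $\pi^j/j!$ and tends to $(ip)^j/j!$ as the points approach zero. The remaining determinant is therefore bounded uniformly in $k$, by Hadamard's inequality. The norms of the Legendre polynomials show that its limit is $\kappa_k$. For almost every path,

$$
d_k\simeq\kappa_kh_kp_k,\qquad d_k\le C(1+2\max|b|)^{k^2}p_k,\qquad p_k=\prod_{j=1}^k(gt^j).
$$

We have $gt^j\to\infty$ for $j\le n$, and $gt^j\le Ct^{j-n-1}$ for $j>n$. Only the terms $k=n$ and $k=n+1$ survive in $e^\Psi/p_n$. This gives

$$
g^nE^{-\alpha}Z(y/E)\to\frac{y^{-\alpha}}{\sqrt{4\pi}}\;\mathbb E\,\frac1{\kappa_nh_n+\omega y^{n+1}\kappa_{n+1}h_{n+1}}, \tag{33}
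$$

provided that the limit can be taken under the average.

*Exchange of limit and average.* If $\sqrt t\max|b|\le c$ with $c$ small, then $p_ne^{-\Psi}\le2/(\kappa_nh_n)$. The other paths have probability at most $Ce^{-c/t}$. They contribute nothing, because $e^{-\Psi}\le1$ and $p_n\le t^{-C}$.

It remains to check that $1/h_n$ is integrable. We have $h_n=\prod_{j<n}\min\int|P_j|^2\ell$, where the minima are over monic polynomials of degree $j$. Let $M=\max\ell$. For $j\ge1$, the points within $1/(4jM)$ of a root carry occupation at most $1/2$. The $j$th factor is thus at least $\frac12(4jM)^{-2j}$. By Sec. III C, $M$ is the maximum of an excursion and has all moments. This proves Eq. (33).

*Inversion.* Convergence of Laplace transforms for all $y>0$ implies convergence of the distribution functions at the continuity points of the limit [17]. For $\omega=0$ this gives Eq. (30).

For $\omega>0$, use the Feynman–Kac formula and perform the Gaussian integral over $a_0,\dots,a_{n-1}$. The result is

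$$
\int e^{-y\varepsilon}d\mathcal M_n(\varepsilon)=\frac{y^{-\alpha}}{\sqrt{4\pi}}\;\mathbb E\left[h_n^{-1}e^{-y^{n+1}h_{n+1}/h_n}\right].
$$

Hence the right side of Eq. (33) is the transform of $\kappa_n^{-1}\int e^{-\sigma}\beta^\alpha\mathcal M_n(\varepsilon/\beta)\,d\sigma$. This function is finite and positive for $\varepsilon>0$. It is also continuous there, since $\mathcal M_n$ has at most countably many jumps. Setting $\varepsilon=1$ proves Eq. (32).

*The first two windows.* Clearly $h_1=1$. The Fourier series of the bridge gives Watson's formula $\mathbb Ee^{-ah_2}=\sqrt a/\sinh\sqrt a$ [18]. Integration over $a$ yields $\mathbb E[1/h_2]=7\zeta(3)$, where $\zeta(3)=\sum_jj^{-3}$. Therefore

$$
N\simeq\frac{2E^{3/2}}{3\pi g}\quad(g^{1/2}\ll E\ll g),\qquad
N\simeq\frac{8\zeta(3)E^{7/2}}{5\pi^3g^2}\quad(g^{1/3}\ll E\ll g^{1/2}). \tag{34}
$$

The first law is the classical result of [5]. The crossover between the two involves $\mathcal M_1(\varepsilon)=\frac2\pi\sum_{j\ge0}(\varepsilon-2j-1)_+^{1/2}$, which is the harmonic-oscillator description of [9]. That description ends at $E\sim I_0s^{-2/3}$. Below this energy the wells are successively quartic, sextic, and so on.

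### C. The universal function

Equations (22) and (29) exhaust the limit $E/I_0\to0$. Indeed, any sequence with $T\to\infty$ has a subsequence on which either $\ln^+(1/L)=o(T)$, or $E\to\infty$ and $g\le E^C$. In the second case a further subsequence satisfies Eq. (28) for some $n$.

Reading Eq. (1) as a statement about $N/N_0$, we find in the domain of Eq. (22)

$$
c_0\,\mathcal F(s,T)\simeq e^{-T/2}\;\Sigma\big(0.88\pi\,s^{-1/2}e^{T/2},\,T\big). \tag{35}
$$

For $L\gg T$ one has $\Sigma\simeq LT$. The exponent of $s$ in the deepest part of the tail is thus $-1/2$ at every disorder strength. For $L\ll T$ one has $\Sigma\simeq T^2/[4\ln(T/L)]$. In particular, at the correlation energy $E=\hbar^2/2m\xi^2$,

$$
\Lambda\simeq\frac{\ln^2s}{4\ln\ln s},\qquad s\to\infty. \tag{36}
$$

Extrapolating the fit of [5] would give a value of order $s^{1/4}\ln s$ here, so that fit is not an asymptotic law. A likely reason for its success at moderate $s$ is that the first crossover depends only on $\omega=g/E^2\propto(s^{-1/4}\sqrt{I_0/E})^4$.

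## VI. SUMMARY

We have derived the low-energy integrated DOS of the 1D blue-detuned speckle for every disorder strength. At fixed $s$, the tail is determined up to an additive error $O(T^2\ln T)$ in its logarithm. Besides the instanton action it contains the term $T^3/12\pi^2$. This term comes from the two edges of the dark region and is lost when the field correlator is treated as local.

At large $s$, the Lifshitz tail is reached through a sequence of power laws, Eq. (29), followed by the elliptic crossover, Eq. (22). The latter supplies the universal function proposed in [5].

The results concern the integrated DOS and, where stated, local averages of the DOS. Its pointwise behavior, red detuning, and higher dimensions have not been considered.

## APPENDIX

### 1. The optimal profile

Let $T\ge1$. Then $v=gu_E>4$. The quantity $W=\ln(1+v)=Eu_E$ obeys $W=T+\ln W+O(1/v)$, so $W\asymp T$. For $0\le u\le u_E$,

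$$
c\,U(u)(1-u/u_E)\le U(u)-E\le U(u)(1-u/u_E). \tag{A1}
$$

The upper bound holds because $uU(u)$ is increasing. For $u\le u_E/2$, the lower bound follows from $U(u_E/2)\ge2E(1-W^{-1}\ln2)>1.1E$. For $u\ge u_E/2$, it follows from $U\le2E$, convexity, and $u_E|U'(u_E)|\ge E(1-1/W)>E/3$. Inserting Eq. (A1) into Eq. (12) gives $t\asymp u_E/\sqrt E\asymp TL^3$.

By Eqs. (19) and (A1), $\psi'^2\asymp(1-\psi^2/u_E)\ln(1+g\psi^2)$. Integrating $dx=d\psi/|\psi'|$, we find

$$
\big|\{x:\psi(x)\ge y\}\big|\le C\sqrt{u_E}+Cg^{-1/2}\ln^+\frac1{gy^2}. \tag{A2}
$$

Integration over $y$ gives $E\int\psi\le CEu_E\le CT$. At $y=1$ the length is at most $CL^2$ when $L\ge T$, because $g^{-1/2}\le L$. Where $\psi^2\ge u_E/2$, we have $\chi\ge2/3$ and $|\psi'/\psi|\le\sqrt E$. This region has length at least $cL$, so $\int\chi^2\ge cL$.

At fixed $g$, the path $u_\tau$ obeys $\dot u\le2\sqrt{W/u}$. It also obeys $\dot u\ge c/\sqrt{1+u}$ until it reaches $u_E/2$, and $u_E\ge ct^{2/3}$. Hence

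$$
c\,\tau^{2/3}\le u_\tau\le CT^{1/3}\tau^{2/3},\qquad1\le\tau\le t/2. \tag{A3}
$$

Finally, the substitution $u=u_Ey$ in Eq. (12) gives

$$
S=\frac{2W}{\sqrt E}\int_0^1\left[1-y+\frac1W\ln\frac{1+vy}{1+v}\right]^{1/2}\frac{dy}{\sqrt y}.
$$

The logarithm lies between $\ln y$ and $0$, and it tends to $\ln y$ as $T\to\infty$. Dominated convergence and $\int_0^1\ln y\,dy/\sqrt{y(1-y)}=-2\pi\ln2$ yield $S=L[W-\ln4+o(1)]$. This is Eq. (16).

### 2. Proof of Eq. (20)

Since $Q$ is invariant under dilations, $Q_*$ depends only on $T$, and we may set $g=1$. The function $h=\ln(1+2\psi^2)$ is even and decreases from $h(0)=B=T+O(\ln2T)$. Let $r(\sigma)$ be its half-width at height $\sigma$. Integration by parts gives

$$
Q_*=-\frac1{4\pi^2}\iint h'(x)h'(y)\ln|x-y|\,dx\,dy
=\frac1{2\pi^2}\int_0^B\!\!\int_0^B\ln\frac{r(\sigma)+r(\sigma')}{|r(\sigma)-r(\sigma')|}\,d\sigma\,d\sigma'.
$$

Equation (A2) implies $r(\sigma)\le Ce^{B/2}[1+\ln^+(1/\sigma)]$. Equation (19) implies $|h'|\le C\sqrt T\,e^{-h/2}$, and hence

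$$
|r(\sigma)-r(\sigma')|\ge cT^{-1/2}e^{\max(\sigma,\sigma')/2}\big(1-e^{-|\sigma-\sigma'|/2}\big).
$$

The logarithmic singularities are integrable. Therefore

$$
Q_*\le\frac1{4\pi^2}\int_0^B\!\!\int_0^B[B-\max(\sigma,\sigma')]\,d\sigma\,d\sigma'+CT^2\ln2T .
$$

The double integral equals $B^3/3$, which proves Eq. (20).

### 3. Proof of Eq. (18)

Take a regular path, and put $f=\ln(1+g\ell)$, $x_-=x_{\tau_0}$, and $x_+=x_{t-\tau_0}$. For $\tau_0\le\tau\le t/2$, consider the distance $r=x_\tau-x_-=\int_{\tau_0}^\tau d\tau'/w_{\tau'}$. By Eq. (A3),

$$
cT^{-1/3}(\tau^{1/3}-T^4)\le r\le C\tau^{1/3}.
$$

At $\tau=t/2$ this distance is at least $cL$. The same estimates hold at the other end. With $r_0=T^{13}$, we conclude that

$$
f(x_\pm\mp r)=2\ln r+O(\ln T),\qquad r_0\le r\le cL. \tag{A4}
$$

The integral of $f$ outside $[x_-,x_+]$ is at most $2g\tau_0$, since $f\le g\ell$.

We apply Eq. (9) with

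$$
\zeta(x)=z(x-x_-)-z(x-x_+),\qquad z(r)=\frac{\big[\ln^2R-\ln^2\max(|r|,r_0)\big]_+}{2\pi^2},\qquad R=\frac LT .
$$

The two terms have disjoint supports. Moreover $|\zeta|\le CT^2$, $\epsilon=\ln r_0/(\pi^2r_0)$, and $\int\zeta'^2=o(1)$.

A change of variables gives $\int f(x+\zeta)-\int f=-\int f(x+\zeta)\,\zeta'$. The slopes of $\zeta$ outside $[x_-,x_+]$ contribute $O(\epsilon\tau_0)=o(1)$. By Eq. (A4), the two inner slopes contribute

$$
2\int_{r_0}^R[2\ln r+O(\ln T)]\,\frac{\ln r}{\pi^2r}\,dr=\frac{4\ln^3R}{3\pi^2}+O(T^2\ln T). \tag{A5}
$$

To bound $Q[z]$, put $x=\pm e^\sigma$ and $y=\pm e^{\sigma+k}$ in Eq. (7), and write $\tilde z(\sigma)=z(e^\sigma)$. The Cauchy–Schwarz inequality gives $\int[\tilde z(\sigma+k)-\tilde z(\sigma)]^2d\sigma\le k^2\int\tilde z'^2$. Hence

$$
4\pi^2Q[z]\le\int_{-\infty}^\infty\left[\frac{k^2}{4\sinh^2(k/2)}+\frac{k^2}{4\cosh^2(k/2)}\right]dk\int\tilde z'^2
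=\pi^2\int\tilde z'^2\le\frac{\ln^3R}{3\pi^2}.
$$

The cross term between the two edges is $O[(\int z)^2/L^2]=O(1)$, because $\int z=O(R\ln R)$. The term subtracted in Eq. (9) is thus at most $2\ln^3R/(3\pi^2)+O(1)$. Subtracting it from Eq. (A5) and using $\ln R=T/2+O(\ln T)$ gives Eq. (18).
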